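\documentclass[12pt]{article}

\usepackage{latexsym,amssymb,amsmath}
\newcommand{\z}{\mathbb Z}
\newcommand{\q}{\mathbb Q}
\newcommand{\f}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\Fr}{\mathrm{Fr}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{ex}[lem]{Example}
\newtheorem{co}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newenvironment{proof}{\textbf{Proof.}}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}
\title{Virtual finite quotients of groups of deficiency one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If a group has a finite presentation with more generators than relators
then either every finite group is a quotient of one of its finite index
subgroups, or it has the same finite quotients as $\z$ or as a
Baumslag-Solitar group with coprime parameters. In particular a 1-relator
group with a single finite quotient that is not metabelian has every finite
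group as a virtual quotient. Neither hyperbolicity nor residual finiteness
is assumed. We also show that a finitely presented group $N\rtimes\z$ has
every finite group as a virtual quotient exactly when $N$ does, whether or
not $N$ is finitely generated, and we give applications to cyclically
presented groups and ascending HNN extensions.
\end{abstract}

\section{Introduction}

A finite group is a virtual quotient of a group $G$ if it is the image of
some finite index subgroup of $G$. The question of which groups have every
finite group as a virtual quotient is taken up by Button in \cite{bvq}. The
most familiar reason for this to happen is that $G$ is large, meaning that
a finite index subgroup surjects to a non abelian free group. By a theorem
of B.\,Baumslag and Pride \cite{bp}, this holds whenever $G$ has a finite
presentation whose deficiency (the number of generators minus the number of
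relators) is at least 2. Nothing similar is true in deficiency 0, where we
find finite groups such as $SL(2,5)$.

This leaves deficiency 1, which takes in the 2-generator 1-relator groups,
knot groups, and ascending HNN extensions of finite rank free groups. Many
of these are large. On the other hand the Baumslag-Solitar group
$BS(\lambda,\mu)=\langle x,t|tx^\lambda t^{-1}=x^\mu\rangle$ has only
metabelian finite quotients when $\lambda$ and $\mu$ are coprime, and the
Baumslag-Gersten group has only cyclic ones \cite{ba}. One might expect a
range of behaviour between these extremes: say a group whose finite
quotients are soluble of unbounded derived length, or one whose finite
quotients resemble those of $SL(3,\z)$. Our main result, Theorem 4.3, is
that there is nothing in between.
\begin{quote}
{\it If $G$ has a finite presentation of positive deficiency then either
every finite group is a virtual quotient of $G$, or the largest residually
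finite quotient of $G$ is $\z$ or $\z[1/\lambda\mu]\rtimes\z$, where
$\lambda,\mu$ are coprime and a generator of $\z$ acts as multiplication by
$\mu/\lambda$.}
\end{quote}
Thus $\z$ and the groups $BS(1,n)$ are the only residually finite groups of
positive deficiency which miss some finite group as a virtual quotient.

The closest earlier statement that we know is Button's theorem \cite{blerf}
that a 2-generator 1-relator group whose relator has height 1 is large or
has only metabelian finite quotients. Wilson \cite{wi} determined the
soluble groups of deficiency 1, and Howie \cite{ho} found a homological
criterion for largeness which is developed in \cite{bdef}. That
$F_r\rtimes\z$ has every finite group as a virtual quotient for $r\ge2$ is
proved in \cite{bvq}. These groups are now known to be large, by
\cite{bdef} and the work of Hagen and Wise \cite{hw} and Agol \cite{ag}.
Very recently it has been shown that hyperbolic 1-relator groups are
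virtually special \cite{oa}, so large unless elementary, and that ascending
HNN extensions of $F_r$ virtually surject to non elementary hyperbolic
groups \cite{nb}. Largeness is stronger than our first alternative and we
do not prove it here. However the geometric results concern particular
classes of groups, whereas we ask nothing of the relators except their
number.

Any group of positive deficiency is a semidirect product $N\rtimes\z$, but
in general $N$ is infinitely generated and so the results of \cite{bvq} do
not apply. In Section 2 we show that it is enough for $N\rtimes\z$ to be
finitely presented: such a group has every finite group as a virtual
quotient if and only if $N$ has.

The real difficulty is to find any insoluble finite quotient of $N$, and
this is done in Section 3. We prove that if $N$ maps densely to a non
abelian free pro-$p$ group then the cyclic covers of $G$ surject to simple
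groups $PSL(d,q)$ or $PSU(d,q)$ with $d$ arbitrarily large. The idea of
obtaining finite quotients by making the stable letter act as a Frobenius
map is due to Borisov and Sapir \cite{bs}. They treat ascending HNN
extensions, where the stable letter induces a self map of a variety of
representations. In our setting there is no such map. Instead we complete
the representation scheme of $N$ at the trivial representation, which gives
a Noetherian ring on which the stable letter acts by an automorphism. From
this we extract a correspondence to which Hrushovski's theorem \cite{hr}
applies, and we identify the resulting finite groups using the work of
Larsen and Pink \cite{lp}.

In Section 4 we see that for deficiency 1 this method succeeds as soon as
the Alexander polynomial has degree at least 2, and we determine what
happens when it fails in every finite index subgroup. Section 5 gives a
similar dichotomy for every family of cyclically presented groups. In the
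last section we answer the question on ascending HNN extensions of free
groups which was left open in \cite{bvq}.

\section{Semidirect products}

We write $L\le_fG$ when $L$ has finite index in $G$. On taking normal
cores, we see that the virtual quotients of $G$ are the quotients of
subgroups of the finite quotients of $G$. Any given finite group embeds in
all large alternating groups $A_d$, so to obtain every finite group as a
virtual quotient it suffices to obtain infinitely many $A_d$.

Throughout this section and the next, $G$ is finitely presented and
$\chi:G\rightarrow\z$ is a surjection with kernel $N$. By running Euclid's
algorithm on the generators, we can turn any finite presentation of $G$
into one of the form
\begin{equation}
G=\langle t,x_1,\ldots,x_k|r_1,\ldots,r_l\rangle,\qquad
\chi(t)=1,\quad\chi(x_j)=0,
\end{equation}
with the same number of generators and of relators. If we allow extra
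generators then we can also prescribe $t\in\chi^{-1}(1)$ and finitely many
of the $x_j\in N$. Put $x_{j,i}=t^ix_jt^{-i}$. After conjugating the
relators by a power of $t$, there is $h\ge1$ such that each $r_m$ is a word
$r_{m,0}$ in those $x_{j,i}$ with $0\le i\le h$. Let $r_{m,i}$ be the
result of adding $i$ to all second subscripts in this word.
Reidemeister-Schreier rewriting gives
\begin{equation}
N=\langle x_{j,i}\ (1\le j\le k,\ i\in\z)\,|\,
r_{m,i}\ (1\le m\le l,\ i\in\z)\rangle.
\end{equation}

Following Silver and Williams \cite{sw}, we regard a homomorphism $\rho$
from $N$ to a group $F$ as the sequence of tuples
$\rho_i=(\rho(x_{1,i}),\ldots,\rho(x_{k,i}))$ for $i\in\z$. The sequences
which occur are those in which every block of $h+1$ consecutive terms
satisfies the relators. We say $\rho$ has {\bf finite support} if all but
finitely many $\rho_i$ are trivial. We say it is {\bf periodic}, with
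period $n\ge1$, if $\rho_{i+n}=\rho_i$ for all $i$, or equivalently
$\rho(t^ngt^{-n})=\rho(g)$ for all $g\in N$. In that case $\rho$ extends to
the cyclic cover $G_n=\langle N,t^n\rangle\le_fG$ by sending $t^n$ to the
identity.

The next two lemmas amount to Howie's criterion \cite{ho}. We include
proofs because we need the periodicity.

\begin{lem}
Suppose that $N$ has a surjection $\rho$ of finite support to a non trivial
finite group $F$. Then for any $c\ge1$ and all large $n$ there is a
surjection of period $n$ from $N$ to the free product of $c$ copies of $F$.
In particular $G$ is large.
\end{lem}
\begin{proof}
After a shift we may assume that $\rho_i$ is trivial unless $0\le i\le u$.
If $n\ge c(u+h+1)$ then we can choose $c$ intervals of $u+1$ terms in
$\z/n\z$, separated by gaps of at least $h$ terms. Fill each interval with
$\rho_0,\ldots,\rho_u$, using a different copy of $F$ for each, and put
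trivial tuples elsewhere. In the resulting periodic sequence a block of
$h+1$ terms meets at most one interval, so it is a block of $\rho$ in one
of the free factors and satisfies the relators. Every factor lies in the
image. Finally $F*F*F$ has a non abelian free subgroup of finite index, so
on taking $c=3$ we find that $G_n$ is large.
\end{proof}

Let $\Lambda=\z[t^{\pm1}]$. The {\bf Alexander matrix} of (1) is the
$l\times k$ matrix $A$ with entries $\sum_ia_{m,j,i}t^i$, where $a_{m,j,i}$
is the exponent sum of $x_{j,i}$ in $r_{m,0}$. By (2), the $\Lambda$-module
$H_1(N;\z)$ is the quotient of $\Lambda^k$ by the span of the rows of $A$.

\begin{lem}
If $H_1(N;\f_p)$ is infinite then $N$ has a surjection of finite support to
the cyclic group $C_p$.
\end{lem}
\begin{proof}
A finitely generated torsion module over $\f_p[t^{\pm1}]$ is finite, so $A$
has rank less than $k$ modulo $p$. Thus there is a non zero column vector
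over $\f_p[t^{\pm1}]$ which is killed by $A$. Write its $j$th entry as
$\sum_ib_{j,i}t^{-i}$. Comparing coefficients gives
$\sum_{j,i}a_{m,j,i}b_{j,i+n}=0$ for all $m$ and $n$, so
$x_{j,i}\mapsto b_{j,i}$ is the required homomorphism.
\end{proof}

The argument for semidirect products in \cite{bvq} uses finite generation
of $N$ to know that $N$ has finitely many subgroups of each index. It turns
out that this is automatic unless $G$ is large.

\begin{thm}
If the finitely presented group $G=N\rtimes\z$ is not large then for each
finite group $F$ there are only finitely many homomorphisms from $N$ to
$F$, and all of them are periodic.
\end{thm}
\begin{proof}
The shift permutes these homomorphisms, so we need only prove finiteness.
Form the finite directed graph whose vertices are the blocks of $h$ tuples,
with an edge for each block of $h+1$ tuples that satisfies the relators,
running from its first $h$ terms to its last $h$ terms. Homomorphisms from
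$N$ to $F$ are the walks in this graph indexed by $\z$.

Suppose there are infinitely many. Then two distinct walks are at the same
vertex at time 0. We assume that they differ at a later time, the other
case being symmetric. This gives a vertex at which a left infinite walk
ends, and from which two right infinite walks leave by different edges. We
can make each of these three walks eventually periodic, keeping the edge
next to our vertex, by following it outwards until a vertex is repeated and
then going round the resulting circuit for ever. We now have two distinct
homomorphisms which agree on a half line, so they are not both periodic.
Hence there is a non periodic homomorphism $\rho$, and there are periodic
homomorphisms $\rho^+$ and $\rho^-$, with $\rho_i=\rho^+_i$ and
$\rho_{-i}=\rho^-_{-i}$ for all large $i$.

Let $e$ be a common period of $\rho^+$ and $\rho^-$, let $s=t^e$, and let
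$N_0$ be the intersection of their kernels. Then $s$ normalises $N_0$ and
acts trivially on the finite group $N/N_0$. As $\rho$ is not periodic, it
must be non trivial on $N_0$. The group $L=N_0\rtimes\langle s\rangle$ has
finite index in $G$, so it has a presentation of the form (1) with
generators $s,y_1,\ldots,y_c$. Each $y_j$ is a word in finitely many of the
generators in (2). Therefore
\[\rho(s^iy_js^{-i})=\rho^{\pm}(s^iy_js^{-i})=1\]
when $\pm i$ is large. Thus the restriction of $\rho$ to $N_0$ has finite
support, and Lemma 2.1 says that $L$ is large, a contradiction.
\end{proof}

\begin{co}
A finitely presented group $G=N\rtimes\z$ has every finite group as a
virtual quotient if and only if $N$ does.
\end{co}
\begin{proof}
Suppose that $N$ does. We may assume $G$ is not large, and then Theorem 2.3
shows that each finite quotient of $N$ is a quotient of some $G_n$. The
converse is a case of \cite{bvq} Theorem 3.4: if $L\le_fG$ surjects to
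$A_d$ with $d\ge5$ then so does $L\cap N$, because $L/(L\cap N)$ is cyclic.
\end{proof}

Note: It is not enough for $G$ to be finitely generated. In the wreath
product $F_2\wr\z$ the base group $N$ surjects to $F_2$. But in a finite
quotient each copy of $F_2$ has the same image as another copy with which
it commutes, so the image of $N$ is abelian.

\section{Simple quotients of cyclic covers}

We now need a source of finite quotients for $N$. Fix a prime $p$ and let
$K$ be the algebraic closure of $\f_p$. For a power $q$ of $p$ we write
$\Fr_q$ for the map raising all coordinates of a point, or entries of a
matrix, to the $q$th power. We will quote two substantial results. The
first is due to Hrushovski \cite{hr}, and a proof within algebraic geometry
was given by Varshavsky (\cite{va} Theorem 0.1).

\begin{thm}
Let $X$ and $C$ be irreducible varieties over $K$, with $X$ defined over
$\f_{q_0}$, and let $c_1,c_2:C\rightarrow X$ be dominant morphisms. Then for
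every sufficiently large power $q$ of $q_0$ there is a point $z\in C(K)$
with $c_2(z)=\Fr_q(c_1(z))$.
\end{thm}

The second is the theorem of Larsen and Pink on sufficiently general finite
subgroups of simple algebraic groups (\cite{lp} Theorem 0.5), which we
state for $PGL(d)$.

\begin{thm}
Given $d\ge2$ there is a family of algebraic subgroups of $PGL(d)$,
parametrised by a scheme of finite type over $K$ and with every geometric
fibre a proper subgroup, such that the following holds. If a finite
subgroup of $PGL(d,K)$ lies in no member of the family then, up to
isomorphism and for some power $q$ of $p$, it lies between $PSL(d,q)$ and
$PGL(d,q)$ or between $PSU(d,q)$ and $PGU(d,q)$.
\end{thm}

We use this in the following form.

\begin{lem}
Let $d\ge3$ be a power of $p$. There is a non zero polynomial $P$ over $K$
in $2d^2$ variables such that, if a finite subgroup of $GL(d,K)$ contains
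matrices $U,V$ with $P(U,V)\ne0$, then its image in $PGL(d,K)$ is
isomorphic to $PSL(d,q)$ or $PSU(d,q)$ for some power $q$ of $p$.
\end{lem}
\begin{proof}
As $d$ is coprime to $q\pm1$, we have $PSL(d,q)=PGL(d,q)$ and
$PSU(d,q)=PGU(d,q)$. By Chevalley's theorem, the pairs in
$GL(d)\times GL(d)$ whose images lie in a common member of the family in
Theorem 3.2 form a constructible set. We must show that this set is not
dense. If it were then it would contain the generic point. So it suffices
to take matrices $U,V$ over an algebraically closed extension of $K$, with
entries algebraically independent over $K$, and to prove that the Zariski
closure $H$ of $\langle U,V\rangle$ is $GL(d)$.

The eigenvalues of $U$ are algebraically independent, so the closure of
$\langle U\rangle$ is a maximal torus $T$. We make $T$ diagonal by a change
of basis over the algebraic closure of the field generated by the entries
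of $U$. The entries of $V$ remain algebraically independent, so no entry of
$V$ or $V^{-1}$ is zero. The Lie algebra of $H$ contains the diagonal
matrix units $E_{ii}$, hence also $VE_{11}V^{-1}$, which has no zero entry.
It is invariant under $T$, which acts on the $E_{ij}$ with $i\ne j$ by
distinct non trivial characters. Thus it contains every $E_{ij}$, and $H$
has dimension $d^2$.
\end{proof}

\begin{thm}
Let $G=N\rtimes\z$ be finitely presented. Suppose that $H_1(N;\f_p)$ is
infinite, or that $N$ has a homomorphism with dense image in the free
pro-$p$ group $\Phi$ of rank 2. Then for every power $d\ge3$ of $p$ there
is a periodic surjection from $N$ to $PSL(d,q)$ or $PSU(d,q)$, for some
power $q$ of $p$. Consequently $G$ has every finite group as a virtual
quotient.
\end{thm}
\begin{proof}
The last sentence follows from the one before, because periodic
homomorphisms extend to cyclic covers and the even permutation matrices
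give a copy of $A_d$ in both $PSL(d,q)$ and $PSU(d,q)$. If $H_1(N;\f_p)$ is
infinite then we are done by Lemmas 2.1 and 2.2, as $PSL(d,p)$ is generated
by elements of order $p$. So assume that $H_1(N;\f_p)$ is finite and that
$N$ maps densely to $\Phi$. Choose $a,b\in N$ whose images generate $\Phi$
modulo its Frattini subgroup, so that they form a basis of $\Phi$.

Our first task is to find an integral domain $D$ containing $K$, a
$K$-algebra automorphism $\sigma$ of $D$, an integer $e\ge1$ and a
homomorphism $\xi:N\rightarrow GL(d,D)$ such that
\begin{equation}
\xi(t^egt^{-e})=\sigma(\xi(g))\quad\mbox{for all }g\in N,
\end{equation}
and such that the $2d^2$ entries of $\xi(a)$ and $\xi(b)$ are algebraically
independent over $K$.

Let $\cal O$ be the commutative $K$-algebra generated by the entries of
$d\times d$ matrices of indeterminates $\Xi(g)$, one matrix for each
$g\in N$, subject to $\Xi(1)=I$ and $\Xi(gg')=\Xi(g)\Xi(g')$. The entries
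of all the $\Xi(g)-I$ generate an ideal $\m$ with ${\cal O}/\m=K$. The rule
$\Xi(g)\mapsto\Xi(tgt^{-1})$ defines a $K$-algebra automorphism $\tau$ of
$\cal O$ with $\tau(\m)=\m$, so $\tau$ induces an automorphism of
\[R=\varprojlim{\cal O}/\m^j.\]
Now $g\mapsto\Xi(g)-I$ is a homomorphism from $N$ to the additive group of
matrices over $\m/\m^2$, so it factors through the finite group
$H_1(N;\f_p)$. The entries of these matrices span $\m/\m^2$, which is
therefore finite dimensional. On lifting a basis to $\m$ we exhibit $R$ as
a quotient of a power series ring over $K$ in finitely many variables.
Hence $R$ is Noetherian.

Let $Y$ and $Z$ be two further $d\times d$ matrices of indeterminates, and
write $\f_p[[Y,Z]]$ for the power series ring in their entries. The
matrices over this ring with constant term $I$ form a pro-$p$ group. So, by
way of $\Phi$, there is a homomorphism from $N$ to this group which sends
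$a$ to $I+Y$ and $b$ to $I+Z$. The corresponding $K$-algebra homomorphism
from $\cal O$ to $K[[Y,Z]]$ takes $\m$ into the maximal ideal, so it
extends to $R$. The kernel of this extension is prime, and thus contains a
minimal prime $\mathfrak p$ of $R$. A Noetherian ring has only finitely
many minimal primes, so $\tau^e(\mathfrak p)=\mathfrak p$ for some $e\ge1$.
We let $D=R/\mathfrak p$, with $\sigma$ induced by $\tau^e$ and $\xi$
induced by $\Xi$. Then (3) holds. The entries of $\xi(a)$ and $\xi(b)$ are
algebraically independent because their images in $K[[Y,Z]]$ are.

Our second task is to specialise $\xi$ in such a way that $\sigma$ becomes
a Frobenius map. The cyclic cover $G_e=N\rtimes\langle t^e\rangle$ is
finitely presented, and a homomorphism which is periodic for $t^e$ is
periodic for $t$, so we may assume that $e=1$. Take a presentation (1) with
$x_1=a$ and $x_2=b$. Let $z_1,\ldots,z_c\in D$ be the entries of the
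matrices $\xi(x_{j,i})^{\pm1}$ for $1\le j\le k$ and $0\le i\le h$. With
$P$ as in Lemma 3.3, the element $\delta=P(\xi(a),\xi(b))$ of $D$ is non
zero. Inside the field of fractions of $D$ we form the finitely generated
domains
\[D_0=K[z_1,\ldots,z_c],\qquad
D_1=K[z_1,\ldots,z_c,\sigma(z_1),\ldots,\sigma(z_c),\delta^{-1}].\]
They are the coordinate rings of irreducible affine varieties $X$ and $C$
respectively. In the coordinates $z_1,\ldots,z_c$ the ideal of $X$ has
finitely many generators, so $X$ is defined over a finite field. The
inclusion and $\sigma$ are both injective $K$-algebra homomorphisms from
$D_0$ to $D_1$, so they define dominant morphisms
$c_1,c_2:C\rightarrow X$. Theorem 3.1 now supplies a power $q_1$ of $p$ and
a $K$-algebra homomorphism $\psi:D_1\rightarrow K$ with
\begin{equation}
\psi(\sigma(z_u))=\psi(z_u)^{q_1}\quad\mbox{for }1\le u\le c.
\end{equation}

As $\Fr_{q_1}$ is an automorphism of the group $GL(d,K)$, we can set
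\[\rho(x_{j,i})=\Fr_{q_1}^{\,i}(\psi(\xi(x_j)))\quad\mbox{for all }i\in\z.\]
By (3), (4) and induction we have $\rho(x_{j,i})=\psi(\xi(x_{j,i}))$ for
$0\le i\le h$. Hence these matrices satisfy the relators $r_{m,0}$, and on
applying powers of $\Fr_{q_1}$ we see that every relator in (2) is
satisfied. Thus $\rho$ is a homomorphism from $N$ to $GL(d,K)$. The entries
of $\rho(x_1),\ldots,\rho(x_k)$ lie in $\f_{q_1^n}$ for some $n$, so $\rho$
has period $n$ and its image lies in the finite group $GL(d,q_1^n)$.
Finally $P(\rho(a),\rho(b))=\psi(\delta)$ is non zero because $\delta$ is a
unit of $D_1$. By Lemma 3.3, composing $\rho$ with the map to $PGL(d,K)$
gives the required surjection.
\end{proof}

Notes: (1) The hypothesis concerns only the finite $p$-quotients of $N$.
It holds in particular when $N$ surjects to $F_2$.\\
(2) Finite presentation of $G$ is what reduces the relations of $N$ to
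finitely many equations and their images under $\sigma$. The group
$F_2\wr\z$ again shows that it cannot be dropped.

\section{Groups of deficiency one}

Suppose that $G$ has a finite presentation with more generators than
relators. Then $G$ surjects to $\z$. For any surjection $\chi$ we obtain a
presentation (1) with $l\le k$, and by adding trivial relators we arrange
that $l=k$. The determinant $\Delta\in\Lambda$ of the square matrix $A$ is
the {\bf Alexander polynomial}. By the {\bf degree} of a non zero Laurent
polynomial we mean the difference between its highest and lowest exponents.
For a field $E$, the Smith normal form over $E[t^{\pm1}]$ shows that
$H_1(N;E)$ is infinite dimensional if $\Delta$ vanishes over $E$, and that
otherwise its dimension is the degree of $\Delta$ over $E$.

\begin{lem}
(i) If $\Delta$ is non zero modulo $p$ then $H_2(N;\f_p)=0$.\\
(ii) If $\Delta$ is non zero modulo every prime then $H_1(N;\z)$ is torsion
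free.
\end{lem}
\begin{proof}
(i) Let $W$ be the cover of the presentation complex of (1) which has
fundamental group $N$. Its cellular chain groups over $\f_p$ are free
$\f_p[t^{\pm1}]$-modules. The boundary map on 2-chains, followed by
projection to the span of the edges labelled by the $x_j$, has matrix $A$
and so is injective. Thus $H_2(W;\f_p)=0$, and this group surjects to
$H_2(N;\f_p)$.\\
(ii) Suppose that $pv=uA$ for a prime $p$ and row vectors
$u,v\in\Lambda^k$. As $A$ is injective modulo $p$, we have $u=pu'$ for some
$u'\in\Lambda^k$, and then $v=u'A$.
\end{proof}

\begin{prop}
Suppose that the reduction of $\Delta$ modulo some prime $p$ is zero or has
degree at least 2. Then the conclusions of Theorem 3.4 hold for $G$ and
$p$.
\end{prop}
\begin{proof}
In the first case $H_1(N;\f_p)$ is infinite. In the second it has finite
dimension $r\ge2$, so we can choose a homomorphism $F_r\rightarrow N$ which
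is an isomorphism on $H_1(-;\f_p)$. By Lemma 4.1 it is onto on
$H_2(-;\f_p)$. Stallings' theorem \cite{st} says that a homomorphism with
these two properties induces an isomorphism modulo each term of the lower
central $p$-series. Passing to the inverse limit, we find that $N$ maps
densely to the free pro-$p$ group of rank $r$, hence to that of rank 2.
\end{proof}

We write $R_G$ for the intersection of the finite index subgroups of $G$,
so that $G/R_G$ is the largest residually finite quotient of $G$. For
coprime non zero integers $\lambda,\mu$ we let
$\Gamma(\lambda,\mu)=\z[1/\lambda\mu]\rtimes\langle t\rangle$, where $t$ has
infinite order and acts as multiplication by $\mu/\lambda$. By Gauss's
lemma, sending $t$ to $\mu/\lambda$ gives an isomorphism
\begin{equation}
\Lambda/(\lambda t-\mu)\cong\z[1/\lambda\mu].
\end{equation}
Thus $\Gamma(\lambda,\mu)$ is the quotient of $BS(\lambda,\mu)$ obtained by
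abelianising the normal closure of $x$. These two groups have the same
finite quotients. Indeed in a finite quotient of $BS(\lambda,\mu)$ the
elements $x^\lambda$ and $x^\mu$ have equal order, which forces the order
of $x$ to be coprime to $\lambda\mu$, and so $\langle x\rangle$ is normal.

\begin{thm}
Let $G$ have a finite presentation with more generators than relators. Then
exactly one of the following holds.\\
(i) Every finite group is a virtual quotient of $G$.\\
(ii) $G/R_G$ is isomorphic to $\z$ or to some $\Gamma(\lambda,\mu)$. Thus
$G$ has the same finite quotients as $\z$ or $BS(\lambda,\mu)$, and they
are all metabelian.\\
Moreover in case (ii), if $N$ is the kernel of any surjection from $G$ to
$\z$ then $R_G=[N,N]$, and $N/[N,N]$ is trivial or is isomorphic to
$\z[1/\lambda\mu]$.
\end{thm}
\begin{proof}
The two cases are clearly exclusive. Fix a surjection to $\z$ with kernel
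$N$. The presentation complex of $G$ has Euler characteristic at most 0,
and so do its finite covers. Hence every $L\le_fG$ also has a presentation
with more generators than relators. As $L\cap N$ is the kernel of a
surjection from $L$ to $\z$, we obtain an Alexander polynomial $\Delta_L$.
If Proposition 4.2 applies to some $L$ and some prime then (i) holds.

Suppose it never applies. Then each $\Delta_L$ is non zero modulo every
prime, and by considering a large prime we see that it has degree at most
1. Lemma 4.1 gives:
\begin{equation}
H_1(L\cap N;\z)\mbox{ is torsion free of rank at most 1 for all }L\le_fG.
\end{equation}

We claim that every finite index normal subgroup $L_0$ of $G$ contains
$[N,N]$. Put $N_0=L_0\cap N$, where we may assume that $N_0\ne N$, and let
$V=H_1(N_0;\q)$, on which $N$ acts by conjugation. Given
$g\in N\setminus N_0$, the subgroup $N_g=N_0\langle g\rangle$ is the
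intersection of $N$ with $L_0\langle g\rangle\le_fG$. Now $g$ is non
trivial in the cyclic group $N_g/N_0$, so it is non trivial in
$H_1(N_g;\z)$, and by (6) it is non zero in $H_1(N_g;\q)$. As $N_0$ is
normal of finite index, $H_1(N_g;\q)$ is the space of coinvariants of $V$
under $g$. But $V$ has dimension at most 1 by (6), so $g$ acts trivially on
$V$. This is true of every $g\in N\setminus N_0$, so all of $N$ acts
trivially on $V$. Therefore both of the maps
\[V\rightarrow H_1(N_g;\q)\rightarrow H_1(N;\q)\]
are isomorphisms. It follows that $g$ is non zero in $H_1(N;\q)$, so
$g\notin[N,N]$. This proves the claim, and hence $[N,N]\le R_G$.

We have $G/[N,N]=M\rtimes\z$, where $M=H_1(N;\z)$ is a finitely generated
$\Lambda$-module annihilated by $\Delta=\Delta_G$. If $\Delta$ has degree 0
then it is $\pm t^i$ and so $M=0$. Otherwise $\Delta=t^i(\lambda t-\mu)$
with $\lambda,\mu$ coprime and non zero. By (5), $M$ is then a finitely
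generated module over the principal ideal domain $\z[1/\lambda\mu]$. It is
torsion free of rank 1, hence free of rank 1, and so
$G/[N,N]\cong\Gamma(\lambda,\mu)$. This group is residually finite, because
the subgroups $nM$ intersect trivially and each $(M/nM)\rtimes\z$ is
virtually cyclic. Thus in both cases $R_G=[N,N]$ and (ii) holds.
\end{proof}

\begin{co}
If a finitely generated 1-relator group has a finite quotient which is not
metabelian then it has every finite group as a virtual quotient.
\end{co}
\begin{proof}
The group is not cyclic, so it has at least two generators and Theorem 4.3
applies.
\end{proof}

\begin{co}
A residually finite group with a finite presentation of positive deficiency
has every finite group as a virtual quotient, unless it is $\z$ or
$BS(1,n)$ for some $n\ne0$.
\end{co}
\begin{proof}
In case (ii) the group is $\z$ or $\Gamma(\lambda,\mu)$. By \cite{bst} the
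latter is finitely presented only if $\lambda$ or $\mu$ is $\pm1$, and then
it is some $BS(1,n)$.
\end{proof}

The proof of Theorem 4.3 also yields a Tits alternative for the profinite
completion.

\begin{co}
If $G$ has a finite presentation of positive deficiency then its profinite
completion $\widehat G$ is metabelian or has a closed subgroup isomorphic
to the free profinite group $\widehat{F_2}$.
\end{co}
\begin{proof}
If $\widehat G$ is not metabelian then Proposition 4.2 applies to some
$L\le_fG$. So $L\cap N$ surjects to pairwise non isomorphic non abelian
finite simple groups $S_1,S_2,\ldots$, containing alternating groups of
degree tending to infinity, and each surjection extends to a finite index
subgroup of $G$. Hence the closure of $L\cap N$ in $\widehat G$ surjects to
$\prod S_i$. This product contains $\widehat{F_2}$, as we can embed each of
the countably many finite quotients of $F_2$ in a different factor. Lifts
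of its two generators then generate a copy of $\widehat{F_2}$ in
$\widehat G$.
\end{proof}

Notes: (1) The passage to finite index subgroups in Theorem 4.3 is
necessary. The group of a non trivial knot with $\Delta=1$ is residually
finite and not metabelian, so it is in case (i).\\
(2) The theorem fails in deficiency 0, even for infinite groups. The free
product of $SL(2,5)$ with Higman's 4-generator 4-relator group has a
presentation of deficiency 0, and its finite quotients are those of
$SL(2,5)$.\\
(3) We leave open whether every group in case (i) is large.

\section{Finite images of cyclically presented groups}

Let $v$ be a word in $x_0,\ldots,x_h$. For $n>h$ the cyclically presented
group $G_n(v)$ has generators $x_i$ and relators
$v(x_i,\ldots,x_{i+h})$, where $i$ runs over $\z/n\z$. The associated
polynomial $f_v(t)$ has the exponent sum of $x_i$ in $v$ as its coefficient
of $t^i$. The entire family is governed by the 1-relator group
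\[H=\langle x,t|v(x,txt^{-1},\ldots,t^hxt^{-h})\rangle=N\rtimes\z,\]
where $N$ is the normal closure of $x$. Its Alexander polynomial is $f_v$,
and by (2) the homomorphisms from $G_n(v)$ are exactly the homomorphisms
from $N$ of period $n$.

Theorem 5.2 of \cite{bvq} produces simple quotients of the groups $G_n(v)$
when $N$ is free of finite rank at least 2, which requires the lowest and
highest generators in $v$ to appear just once each. We can now make do with
a condition on exponent sums alone.

\begin{thm}
Suppose that $f_v$ is zero or has degree at least 2. Then for all but
finitely many primes $p$, and every power $d\ge3$ of $p$, there is a power
$q$ of $p$ such that infinitely many of the groups $G_n(v)$ surject to
$PSL(d,q)$ or $PSU(d,q)$.
\end{thm}
\begin{proof}
For all but finitely many $p$ the reduction of $f_v$ is zero or has degree
at least 2. Apply Proposition 4.2 to $H$, and take $n>h$ to be any multiple
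of the resulting period.
\end{proof}

With no condition on $v$ at all, we still have a dichotomy.

\begin{thm}
For any word $v$, either all finite quotients of all the groups $G_n(v)$
are cyclic, or each finite group is a virtual quotient of $G_n(v)$ for
infinitely many $n$.
\end{thm}
\begin{proof}
We apply Theorem 4.3 to $H$. A surjection from $G_n(v)$ to a finite group
gives one from $N$ which extends to a cyclic cover of $H$, and so kills
$R_H$. In case (ii) its image is therefore trivial or a finite quotient of
$\z[1/\lambda\mu]$, and hence is cyclic.

In case (i), given $d\ge5$ we take $L\le_fH$ surjecting to $A_d$, and note
that $L\cap N$ surjects to $A_d$ too. Let $\pi$ be the quotient map of $H$
by the normal core of the kernel of this surjection from $L$. Then $A_d$ is
a quotient of a subgroup of $\pi(N)$, and $\pi(N)$ is a quotient of
$G_n(v)$ whenever $n>h$ is a multiple of the order of $\pi(t)$.
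\end{proof}

\begin{ex}
\rm Let $v=x_0^2x_1x_2^3c$, where $c$ is any product of commutators of
words in any number of the $x_i$. Then $f_v=2+t+3t^2$, so the conclusion of
Theorem 5.1 holds for every prime $p\ge5$, however $c$ is chosen. In
contrast to \cite{bvq}, we cannot ask for a prescribed simple quotient. For
instance Theorem 5.1 also covers $v=x_0^{60}x_1x_2^{60}$, but here every
homomorphism from $G_n(v)$ to $A_5$ is trivial.
\end{ex}

\section{Ascending HNN extensions}

Given an injective endomorphism $\theta$ of a group $B$, we write
$B*_\theta$ for the group obtained by adjoining a letter $t$ with
$tbt^{-1}=\theta(b)$ for all $b\in B$. Here $N$ is the union of the
subgroups $t^{-i}Bt^i$, and it is not finitely generated if $\theta$ is not
onto. The following was left open in Section 6 of \cite{bvq}.

\begin{co}
If $r\ge2$ and $\theta$ is any injective endomorphism of $F_r$ then
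$F_r*_\theta$ has every finite group as a virtual quotient.
\end{co}
\begin{proof}
This group has a presentation with $r+1$ generators and $r$ relators, and
it is residually finite by \cite{bs}. It contains $F_2$, so it is not one
of the exceptions in Corollary 4.5.
\end{proof}

Theorem 3.4 makes no mention of deficiency, so it applies to other bases as
well. The condition on $\theta$ below is the one used to prove residual
finiteness in \cite{bvq} Corollary 6.3.

\begin{prop}
Let $B$ be a finitely presented group which surjects to $F_2$, and let
$\theta$ be an injective endomorphism of $B$ inducing an invertible map on
$B/B^p[B,B]$ for some prime $p$. Then $B*_\theta$ has every finite group as
a virtual quotient.
\end{prop}
\begin{proof}
Let $\iota:B\rightarrow\widehat B_p$ be the pro-$p$ completion. The induced
endomorphism $\widehat\theta$ of $\widehat B_p$ is onto modulo the Frattini
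subgroup, so it is onto. Finitely generated profinite groups are Hopfian,
so $\widehat\theta$ is an automorphism. Thus
$t^{-i}bt^i\mapsto\widehat\theta^{-i}(\iota(b))$ is a well defined
homomorphism from $N$ to $\widehat B_p$, and it has dense image. As
$\widehat B_p$ surjects to the free pro-$p$ group of rank 2 and $B*_\theta$
is finitely presented, Theorem 3.4 applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ag} I.\,Agol, {\it The virtual Haken conjecture} (with an appendix
by I.\,Agol, D.\,Groves and J.\,Manning), Doc. Math. {\bf 18} (2013)
1045--1087.

\bibitem{bp} B.\,Baumslag and S.\,J.\,Pride, {\it Groups with two more
generators than relators}, J. London Math. Soc. {\bf 17} (1978) 425--426.

\bibitem{ba} G.\,Baumslag, {\it A non-cyclic one-relator group all of whose
finite quotients are cyclic}, J. Austral. Math. Soc. {\bf 10} (1969)
497--498.

\bibitem{bst} R.\,Bieri and R.\,Strebel, {\it Almost finitely presented
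soluble groups}, Comment. Math. Helv. {\bf 53} (1978) 258--278.

\bibitem{bs} A.\,Borisov and M.\,Sapir, {\it Polynomial maps over finite
fields and residual finiteness of mapping tori of group endomorphisms},
Invent. Math. {\bf 160} (2005) 341--356.

\bibitem{bdef} J.\,O.\,Button, {\it Large groups of deficiency 1}, Israel
J. Math. {\bf 167} (2008) 111--140.

\bibitem{blerf} J.\,O.\,Button, {\it Largeness of LERF and 1-relator
groups}, Groups Geom. Dyn. {\bf 4} (2010) 709--738.

\bibitem{bvq} J.\,O.\,Button, {\it Virtual finite quotients of finitely
generated groups}, arXiv preprint (2010).

\bibitem{hw} M.\,F.\,Hagen and D.\,T.\,Wise, {\it Cubulating hyperbolic
free-by-cyclic groups: the general case}, Geom. Funct. Anal. {\bf 25}
(2015) 134--179.

\bibitem{ho} J.\,Howie, {\it Free subgroups in groups of small deficiency},
J. Group Theory {\bf 1} (1998) 95--112.

\bibitem{hr} E.\,Hrushovski, {\it The elementary theory of the Frobenius
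automorphisms}, arXiv:math/0406514.

\bibitem{lp} M.\,J.\,Larsen and R.\,Pink, {\it Finite subgroups of
algebraic groups}, J. Amer. Math. Soc. {\bf 24} (2011) 1105--1158.

\bibitem{nb} C.-F.\,Nyberg-Brodda, {\it SQ-universality and bounded
cohomology of subgroups of one-relator groups}, arXiv:2612.13546.

\bibitem{oa} OpenAI, {\it Virtual compact specialness of hyperbolic
one-relator groups}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{sw} D.\,S.\,Silver and S.\,G.\,Williams, {\it Augmented group
systems and shifts of finite type}, Israel J. Math. {\bf 95} (1996)
231--251.

\bibitem{st} J.\,Stallings, {\it Homology and central series of groups},
J. Algebra {\bf 2} (1965) 170--181.

\bibitem{va} Y.\,Varshavsky, {\it Intersection of a correspondence with a
graph of Frobenius}, J. Algebraic Geom. {\bf 27} (2018) 1--20.

\bibitem{wi} J.\,S.\,Wilson, {\it Soluble groups of deficiency 1}, Bull.
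London Math. Soc. {\bf 28} (1996) 476--480.

\end{thebibliography}
\end{document}
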